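\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}

\title{A Short Proof of Efficient Deterministic Group Testing\\ with Capped Quantitative Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Group Testing with feedback capped at $\alpha$, a query reports how many
hidden elements it contains, but counts only up to $\alpha$. Kowalski and Pajak
showed that any $k$ hidden elements out of $n$ can be decoded efficiently from
$\widetilde O(\min\{(k/\alpha)^2,n/\alpha\}+k)$ explicit non-adaptive queries.
We give a short proof of their theorem, including its bounds on the decoding
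time and on the number of queries per element. One weighting argument replaces
their three constructions of selectors under interference. The only tool we
keep is a disperser. The original proof cites one; we also construct one from
scratch, so that our proof uses only textbook facts.
\end{abstract}

\section{Introduction}

Group Testing, which goes back to Dorfman~\cite{Dorfman}, asks to recover a
hidden set $K$ of at most $k$ elements of a universe $N$ of size $n$. A query is
a subset $Q\subseteq N$, and in the non-adaptive setting all queries are chosen
before any answer is seen. Kowalski and Pajak~\cite{KP} studied the feedback
\[
 \cF_\alpha(Q\cap K)=\min\{|Q\cap K|,\alpha\},\qquad \alpha\in\{1,\dots,k\}.
\]
It ranges from the Boolean test ($\alpha=1$) to exact counting ($\alpha=k$).
They determined the necessary number of queries up to polylogarithmic factors,
and their main result attains this number by an explicit construction.

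\subsection{Our results}

\paragraph{Main result -- a short proof of the constructive upper bound.}
We prove the following statement, which is Theorem~1 of~\cite{KP}.

\begin{theorem}\label{thm:main}
For all integers $1\le\alpha\le k\le n$ one can construct, deterministically and
in time polynomial in $n$, a sequence of
\[
 m=O\left(\min\left\{\Big(\frac k\alpha\Big)^2\log^3 n,\
 \frac n\alpha\polylog n\right\}+k\polylog n\right)
\]
non-adaptive queries that solves Group Testing under $\cF_\alpha$. Each element
belongs to $O(\frac k\alpha\log^2 n+\polylog n)$ queries, and the hidden set is
decoded in time $O(m+\frac{k^2}{\alpha}\log^2 n+k\polylog n)$.
\end{theorem}

The decoder finds the elements of $K$ one at a time. A set of elements can fail
to reveal a missing element for two reasons: it contains a second missing
element, or it contains $\alpha$ elements that are already known and saturate
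the feedback. We give weight $1$ to every missing element and weight $1/\alpha$
to every known one. Both failures are then excluded by one condition, that
\emph{the rest of the set weighs less than~$1$}, and such a set is found by
averaging.

Consequently, all phases of the construction follow one rule, with no separate
treatment of the ranges above and below $k/\alpha$ missing elements. The term
$n/\alpha$ follows from the case $\alpha=k$ by adding up answers.
Table~\ref{tab} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Task & Proof in~\cite{KP} & This proof\\
\midrule
Many missing elements & selectors under interference & weighting\\
Few missing elements & strong selectors under interference & the same weighting\\
The term $n/\alpha$ & sparser selectors and a second induction & reduction to $\alpha=k$\\
Results taken as given & dispersers, strong selectors & none\\
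\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab}
\end{table}

\paragraph{Document structure.}
Section~\ref{sec:related} credits earlier work and Section~\ref{sec:model} fixes
the model. Section~\ref{sec:poly} proves Theorem~\ref{thm:main}. A reader who
accepts the disperser of~\cite{TUZ}, as~\cite{KP} does, needs nothing further.
Section~\ref{sec:tools} replaces that citation by a direct construction, and
Section~\ref{sec:future} contains closing remarks.

\section{Previous and related work}\label{sec:related}

For Boolean feedback, Kautz and Singleton~\cite{KS} built queries from values of
polynomials, and Porat and Rothschild~\cite{PR} obtained $O(k^2\log n)$ explicit
queries. Indyk~\cite{Indyk} and Chlebus and Kowalski~\cite{CK} constructed
selectors by refining the sets of a disperser with a superimposed code. Reading
off an isolated element bit by bit is also standard~\cite{CM,CR}.

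The closest work is~\cite{KP}; see also the conference paper~\cite{KP22}. Our
comparisons refer to the arXiv text. From it we keep the combination of the
devices above, the plan of halving the number of missing elements, and the idea
of cutting queries into pieces of size $\alpha$. What we add is the weighting,
the uniform choice of parameters that it allows, and the use of cutting as a
reduction between feedbacks.

This choice of parameters also settles a quantitative point. Case~2 in the proof
of \cite[Theorem~4]{KP} uses the inequality $\Theta(\ell d/\delta)\,\alpha>kd$.
Here $\ell$ bounds the number of missing elements, and $d$ and
$\delta=O(\log^3n)$ are the degree and the entropy loss of the disperser. As
written, this needs $\ell=\Omega(\delta k/\alpha)$, while only
$\ell=\Omega(k/\alpha)$ is assumed. Passing to the strong selector that much
earlier would multiply the bound $(k/\alpha)^2\log^3n$ by $\delta^2$. In our
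construction the modulus grows gradually as $\ell$ falls, which gives the
exponent $3$ as stated. The case $\alpha=1$ needs no special treatment either.

The ideas in Section~\ref{sec:tools} come from the literature on extractors.
Lemma~\ref{lem:cond} is a special case of the argument of Guruswami, Umans and
Vadhan~\cite{GUV}. Lemma~\ref{lem:ext} is Trevisan's extractor~\cite{Tre}, with
the small-bias functions of~\cite{AGHP} and a design in the style
of~\cite{NW,RRV}. Trying every prefix, and drawing the seed from the condensed
remainder, follows Ta-Shma, Umans and Zuckerman~\cite{TUZ}; splitting a source
in all ways already appears in~\cite{SSZ}. We arrange these ideas in a recursion
for which crude versions of the two lemmas suffice.

\section{The model and the problem}\label{sec:model}

A sequence $Q_1,\dots,Q_m$ \emph{solves Group Testing} under $\cF_\alpha$ if the
values $\cF_\alpha(Q_i\cap K)$ determine every $K\subseteq N$ with $|K|\le k$.
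After adding dummy elements we may assume that $N=\bits^\nu$, where
$\nu=\log_2n\ge2$. We put $r=k/\alpha$, and associate with a string
$x=x_1\dots x_\nu$ the polynomial
\[
 f_x(T)=x_1+x_2T+\dots+x_\nu T^{\nu-1}.
\]
Over any field, the polynomials of two different strings agree at no more than
$\nu-1$ points.

Time is counted in operations on words of $O(\log n)$ bits. The decoder has
access to the output of the construction, which includes for each element the
list of queries containing it. Thus, as in~\cite{KP}, visiting those queries
takes time proportional to their number.

\section{Polynomial-time construction and decoding}\label{sec:poly}

\subsection{Combinatorial tool}

\begin{theorem}[Disperser]\label{thm:disp}
There is a power of two $L=O(\polylog n)$ with the following property. For every
power of two $s\le n$ one can construct, in time polynomial in $n$, a list of
$s$ subsets of $N$, called \emph{cells}, such that each element lies in at most
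$L$ cells and each set of at least $Ls$ elements meets more than $s/2$ cells.
\end{theorem}

This is a weak form of the disperser of~\cite{TUZ}. We prove it in
Section~\ref{sec:tools}.

\subsection{Construction of queries, decoding and analysis}

\paragraph{Algorithm constructing queries.}
The queries come in phases. Each phase has a list of cells and a prime $q$.
\begin{itemize}
\item There is a \emph{phase $s$} for every power of two $s$ with
$L^2\le s\le k$, in decreasing order of $s$. It uses the $s$ cells of
Theorem~\ref{thm:disp} and the least prime $q=q_s\ge 2\nu L(2L+r/s)$.
\item The \emph{final phase} uses the single cell $N$ and the least prime
$q=q_*\ge\nu(L^3+r)$.
\end{itemize}
In every phase, each cell $C$ yields the $q^2$ \emph{pools}
\[
 \{x\in C: f_x(a)\equiv v \pmod q\},\qquad a,v\in\{0,\dots,q-1\},
\]
and each pool $P$ yields the $2\nu$ queries $P^{i,e}=\{x\in P:x_i=e\}$, for
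$1\le i\le\nu$ and $e\in\bits$.

\paragraph{Decoding algorithm.}
The decoder keeps a set $A$ of found elements, initially empty. Call a query $Q$
\emph{positive} if $\cF_\alpha(Q\cap K)>|Q\cap A|$. The decoder visits each pool
$P$ once, phase by phase, and applies one rule:
\begin{quote}
If $|P\cap A|<\alpha$, and for every $i$ there is exactly one bit $e_i$ such
that $P^{i,e_i}$ is positive, then add the string $e_1\dots e_\nu$ to $A$.
\end{quote}
After the last pool it returns $A$.

\begin{lemma}\label{lem:small}
The decoder returns $K$. The construction takes polynomial time and has
$m=O(r^2\nu^3+k\polylog n)$ queries, with each element in
$O(r\nu^2+\polylog n)$ of them. Decoding takes time
$O(m+kr\nu^2+k\polylog n)$.
\end{lemma}

\begin{proof}
Call the elements of $K\setminus A$ \emph{missing}.

\medskip\noindent\textsf{Claim A:}
Suppose that $A\subseteq K$ when $P$ is visited. If $|P\cap A|<\alpha$ and $P$
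has exactly one missing element, then that element is added. Otherwise nothing
is added.

We may assume $|P\cap A|<\alpha$. Then a query $Q\subseteq P$ is positive exactly
when it contains a missing element. If $P$ has no missing element, none of its
queries is positive. If it has two, they differ at some position $i$, and both
$P^{i,0}$ and $P^{i,1}$ are positive. If it has exactly one, the positive
queries spell it out.~$\blacksquare$

\medskip
Hence $A\subseteq K$ throughout. At the start of each phase, give weight $1$ to
the missing elements, weight $1/\alpha$ to those of $A$, and weight $0$ to all
others. These weights $w$ stay fixed during the phase. Note that $w(N)$ is at
most $r$ plus the number of missing elements.

\medskip\noindent\textsf{Claim B:}
If a cell $C$ of a phase with prime $q$ has $w(C)\le q/\nu$, then no element of
$C$ is missing after the phase.

Let $x\in C$ be missing at the start. It lies in $q$ pools of $C$, one for each
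$a$, and any other element lies in at most $\nu-1$ of these. So the sum of
$w(P\setminus\{x\})$ over these $q$ pools is at most $(\nu-1)w(C)<q$, and one of
them has $w(P\setminus\{x\})<1$. For this pool, the other elements of $P\cap K$
were all found before the phase, and there are fewer than $\alpha$ of them. By
Claim~A, $x$ is found at the latest when $P$ is visited.~$\blacksquare$

\medskip\noindent\emph{Correctness.}
Suppose that fewer than $2Ls$ elements are missing before phase $s$. This holds
for the largest $s$, since $k<2s$. The weights of the cells add up to at most
\[
 L\,w(N)\le L(2Ls+r)\le\frac s2\cdot\frac{q_s}{\nu},
\]
so at most $s/2$ cells weigh more than $q_s/\nu$. By Claim~B, the elements still
missing after the phase meet only these cells. By Theorem~\ref{thm:disp} there
are fewer than $Ls$ such elements, which is the hypothesis for phase $s/2$.

Thus fewer than $L^3$ elements are missing before the final phase. (If it is the
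only phase, then $k<L^2$ and the same is true.) Now $w(N)\le L^3+r\le q_*/\nu$,
and Claim~B gives $A=K$.

\medskip\noindent\emph{Complexity.}
By Bertrand's postulate, each prime is within a constant factor of its lower
bound. There are at most $\nu+1$ values of $s$, with $\sum s\le2k$ and
$\sum1/s\le2/L^2$. Therefore
\[
 m=2\nu\Big(q_*^2+\sum_s s\,q_s^2\Big)
  =O(\nu^3)\Big(L^6+r^2+\sum_s\Big(L^4s+\frac{L^2r^2}{s}\Big)\Big)
  =O(r^2\nu^3+kL^6\nu^3),
\]
and the number of queries containing a given element is at most
\[
 \nu\Big(q_*+\sum_sL\,q_s\Big)
  =O(\nu^2)\Big(L^3+r+\sum_s\Big(L^3+\frac{L^2r}{s}\Big)\Big)
  =O(r\nu^2+L^3\nu^3).
\]
The primes and the queries can be listed in time polynomial in $n$. The decoder
keeps a counter $|Q\cap A|$ for each query. A visit to a pool then takes time
$O(\nu)$, since $|P\cap A|$ is the sum of two counters, so all visits take time
$O(m)$. Each of the at most $k$ found elements increments
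$O(r\nu^2+L^3\nu^3)$ counters.
\end{proof}

\paragraph{Large values of $k/\alpha$.}
A query of size at most $\alpha$ is answered exactly. This lets us simulate full
counting.

\begin{lemma}\label{lem:large}
One can construct in polynomial time $m=O((k+n/\alpha)\polylog n)$ queries that
solve Group Testing under $\cF_\alpha$, with each element in $O(\polylog n)$
queries and with decoding time $O(m+k\polylog n)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:small} for the cap $k$ gives $m_0=O(k\polylog n)$ queries, with
each element in at most $d=O(\polylog n)$ of them. Partition each query $Q$ into
$\lceil|Q|/\alpha\rceil$ pieces of size at most $\alpha$, and ask the pieces
instead. There are at most $m_0+nd/\alpha$ pieces, and each element is in at
most $d$ of them. The answers to the pieces of $Q$ add up to
$|Q\cap K|=\cF_k(Q\cap K)$. Compute these sums and run the decoder for the
cap~$k$.
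\end{proof}

Both sequences satisfy the bounds of Theorem~\ref{thm:main} on occurrences and
on decoding time. Taking the shorter one proves the theorem.

\section{Construction of the combinatorial tool}\label{sec:tools}

We prove Theorem~\ref{thm:disp} by recursion on the length $\nu$ of the strings.
For a set-valued map $\Gamma$ we write $\Gamma(U)=\bigcup_{x\in U}\Gamma(x)$.
Let $b=\lceil5\log_2\nu\rceil$ and let $\F$ be the field with $2^b$ elements, so
that $\nu^5\le|\F|\le2\nu^5$. We identify $\F$ with the vector space $\F_2^b$.

\subsection{Shortening the strings}

\begin{lemma}\label{lem:cond}
For $1\le\tau\le\nu$ there are sets $\Phi_\tau(x)\subseteq\F^\tau$, for
$x\in\bits^\nu$, each of size at most $2\nu^5$, such that $|U|\ge2^\tau$ implies
$|\Phi_\tau(U)|\ge2^\tau$.
\end{lemma}

\begin{proof}
Take an irreducible $R\in\F_2[T]$ of degree $\nu$, put
$f_{x,i}=f_x^{2^i}\bmod R$, and let
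\[
 \Phi_\tau(x)=\{(f_{x,0}(a),\dots,f_{x,\tau-1}(a)):a\in\F\}.
\]
Suppose that $|\Phi_\tau(U)|<2^\tau$. A multilinear polynomial in $\tau$
variables has $2^\tau$ coefficients, so some nonzero multilinear $H$ over $\F$
vanishes on $\Phi_\tau(U)$. For $x\in U$, the polynomial
$H(f_{x,0},\dots,f_{x,\tau-1})$ has degree less than $\nu^2$ and vanishes on
$\F$, hence is zero. Evaluate it at a root $\theta$ of $R$ in an extension of
$\F$. This shows that $f_x(\theta)$ is a root of
$H(Z,Z^2,Z^4,\dots,Z^{2^{\tau-1}})$. The latter polynomial has degree less than
$2^\tau$, and it is nonzero because distinct monomials of $H$ give distinct
powers of $Z$. The values $f_x(\theta)$ are distinct, because $\theta$ has
degree $\nu$ over $\F_2$. So $|U|<2^\tau$.
\end{proof}

\subsection{Extracting with a long seed}

\begin{lemma}\label{lem:ext}
For all large $\nu$ there is $t=O(\sqrt\nu\log^2\nu)$ such that for each
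$1\le\mu\le\nu$ there is a map $\Ext:\bits^\nu\times\bits^t\to\bits^\mu$ with
the following property. If $X$ is uniform on a set $V$ with $|V|\ge\nu^42^\mu$,
and $Y\in\bits^t$ is uniform and independent of $X$, then $(Y,\Ext(X,Y))$ is
within total variation distance $1/\nu$ of uniform.
\end{lemma}

\begin{proof}
Let $\lambda=2b$. For $z=(a,u)\in\F^2=\bits^\lambda$, let $g_z(x)$ be the inner
product of $u$ and $f_x(a)$ modulo $2$. For $x\ne x'$ we have
$\mathbb E_z(-1)^{g_z(x)+g_z(x')}=\Pr_a[f_x(a)=f_{x'}(a)]\le\nu^{-4}$.
Computing the second moment, we get for every set $B$ of strings
\begin{equation}\label{eq:bias}
 \mathbb E_z\Big|\sum_{x\in B}(-1)^{g_z(x)}\Big|
 \le\sqrt{|B|+|B|^2\nu^{-4}}\le\sqrt{|B|}+|B|\,\nu^{-2}.
\end{equation}

Let $p$ be the least prime with $p\ge\sqrt\nu$; then $p\ge\lambda$ for large
$\nu$. Consider the $p^2$ lines $\{(j,aj+v):0\le j<\lambda\}$, for
$a,v\in\mathbb Z_p$, in the grid $\{0,\dots,\lambda-1\}\times\mathbb Z_p$. Two
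lines share at most one point, and each line meets at most $\lambda p$ others.
Choose $S_1,\dots,S_\mu$ as follows. For $i\le\mu-\lambda p$ they are distinct
lines. Each of the remaining sets, at most $\lambda p$ in number, consists of
$\lambda$ new points of its own. In all we use at most $t=\lambda p+\lambda^2p$
points, which we regard as positions in $y\in\bits^t$. The $i$-th bit of
$\Ext(x,y)$ is $g_z(x)$ with $z=y|_{S_i}$.

Write $\Ext(X,Y)=Z_1\dots Z_\mu$. Fix $i$ and the bits of $Y$ outside $S_i$, and
let $z=Y|_{S_i}$. For a given value of $X$, each $Z_j$ with $j<i$ is constant if
$S_j$ misses $S_i$, and is a function of the one shared bit of $z$ otherwise.
The truth tables of these functions have at most $i-1+\lambda p$ entries in
total if $S_i$ is a line, and $i-1$ entries if it is not. In both cases this is
at most $\mu$. So the tables divide $V$ into at most $2^\mu$ classes $B$, and
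$Z_1,\dots,Z_{i-1}$ are determined by $z$ and the class of $X$. Replacing $Z_i$
by an independent fair bit therefore moves the distribution of
$(Y,Z_1,\dots,Z_i)$ by at most
\[
 \frac1{2|V|}\sum_B\mathbb E_z\Big|\sum_{x\in B}(-1)^{g_z(x)}\Big|
 \le\frac{\sqrt{2^\mu|V|}+|V|\,\nu^{-2}}{2|V|}\le\nu^{-2},
\]
by \eqref{eq:bias} and the Cauchy--Schwarz inequality. The same bound holds
after averaging over the fixed bits. Replacing $Z_\mu,\dots,Z_1$ in turn gives
total distance at most $\mu\nu^{-2}\le1/\nu$.
\end{proof}

\subsection{Polynomial-time construction of the disperser}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
For all $\nu\ge2$ and $0\le\kappa\le\nu$ we construct sets
$\Gamma_{\nu,\kappa}(x)\subseteq\bits^\kappa$, for $x\in\bits^\nu$, of size at
most $c\nu^{21}$ for an absolute constant $c\ge1$, such that
\begin{equation}\label{eq:disp}
 |U|\ge\nu^{21}2^\kappa\quad\Longrightarrow\quad
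 |\Gamma_{\nu,\kappa}(U)|\ge\Big(\frac12+\frac1\nu\Big)2^\kappa.
\end{equation}
The theorem follows with $s=2^\kappa$, the cells
$\{x:y\in\Gamma_{\nu,\kappa}(x)\}$ for $y\in\bits^\kappa$, and $L$ the least
power of two with $L\ge c\nu^{21}$.

Put $\nu'=\lfloor\nu^{2/3}\rfloor$. Fix $\nu_0\ge16$ such that for all
$\nu\ge\nu_0$ Lemma~\ref{lem:ext} applies and $b(t+3b)\le\nu'$. Let
$c=2^{\nu_0}$. For $\nu<\nu_0$ take $\Gamma_{\nu,\kappa}(x)=\bits^\kappa$.

Now let $\nu\ge\nu_0$. For $0\le j\le t$, pad the members of $\F^{j+3b}$ with
zeros to $\nu'$ bits and set
\[
 \Delta_j(x)=\Gamma_{\nu',j}\big(\Phi_{j+3b}(x)\big).
\]
This set has size at most $2\nu^5\cdot c\nu^{14}=2c\nu^{19}$. Since
$2^{3b}\ge\nu^{15}\ge(\nu')^{21}$, Lemma~\ref{lem:cond} and induction give
\begin{equation}\label{eq:short}
 |U|\ge2^{j+3b}\quad\Longrightarrow\quad
 |\Delta_j(U)|\ge\Big(\frac12+\frac1{\nu'}\Big)2^j.
\end{equation}

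\noindent\textsf{Case 1:} $\kappa\le t$.
Take $\Gamma_{\nu,\kappa}=\Delta_\kappa$. As $2^{3b}\le8\nu^{15}\le\nu^{21}$,
\eqref{eq:short} implies \eqref{eq:disp}.

\medskip\noindent\textsf{Case 2:} $\kappa>t$.
Take $\Ext$ with $\mu=\kappa-t$. Let $x_{\le i}$ be the prefix of $x$ of length
$i$, padded with zeros to length $\nu$, and set
\[
 \Gamma_{\nu,\kappa}(x)=
 \{(y,\Ext(x_{\le i},y)):\ 0\le i<\nu,\ y\in\Delta_t(x)\}.
\]
Its size is at most $2c\nu^{20}\le c\nu^{21}$.

Let $|U|\ge\nu^{21}2^\kappa$ and $h=2^{t+3b}$. Call a prefix \emph{heavy} if at
least $h$ members of $U$ extend it. The empty prefix is heavy, and no prefix of
length $\nu$ is. Charge each member of $U$ to its longest heavy prefix. A prefix
receives fewer than $2h$ charges, since they come through its at most two
one-bit extensions that are not heavy. So for some length $i<\nu$, the set $V$
of padded heavy prefixes of length $i$ satisfies
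\[
 |V|\ge\frac{|U|}{2h\nu}\ge\frac{\nu^{21}2^\kappa}{16\,\nu^{16}2^t}
 \ge\nu^42^\mu .
\]
Let $X$ and $Y$ be as in Lemma~\ref{lem:ext}. For each value of $X$, apply
\eqref{eq:short} to the members of $U$ extending that prefix. It shows that,
with probability at least $1/2+1/\nu'$, some $x\in U$ has $x_{\le i}=X$ and
$Y\in\Delta_t(x)$. In that event $(Y,\Ext(X,Y))\in\Gamma_{\nu,\kappa}(U)$. By
Lemma~\ref{lem:ext}, the density of $\Gamma_{\nu,\kappa}(U)$ in $\bits^\kappa$
is at least $1/2+1/\nu'-1/\nu$. As $\nu'\le\nu/2$, this proves \eqref{eq:disp}.

Finally, the irreducible polynomials of degrees $b$ and $\nu$ can be found by
exhaustive search. All maps are then given by explicit formulas, with one
recursive call for the length $\nu'$. The whole table of $\Gamma_{\nu,\kappa}$
is thus computed in time $2^{O(\nu)}$, which is polynomial in $n$.
\end{proof}

\section{Discussion of results and open directions}\label{sec:future}

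Any proof of Theorem~\ref{thm:main} has to produce something close to a
disperser. For $\alpha=k$ the theorem gives $k\polylog n$ queries, with each
element in $\polylog n$ of them. The $2^k$ subsets of a $k$-element set can be
told apart only by queries meeting that set, and a query has at most $k+1$
answers. So every $k$-element set meets at least $k/\log_2(k+1)$ queries, which
is a $1/\polylog n$ fraction of all of them.

We have not optimized the exponents hidden in $\polylog n$, and the constant $c$
in Section~\ref{sec:tools} is very large. Section~\ref{sec:poly} depends on the
disperser only through $L$, so any better construction, including that
of~\cite{TUZ}, can be substituted. It would be interesting to know whether the
bound on $m$ alone, without the bound on occurrences, has a proof that avoids
dispersers.

\end{document}
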